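# Generalized Chaplygin Gas and ΛCDM from a Nambu–Goto Brane in Anti-de Sitter Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the generalized Chaplygin gas, $p=-A/\rho^\alpha$, is the low-energy limit of an unmodified Nambu–Goto brane orbiting in a vacuum solution of Einstein's equations with negative cosmological constant. A $d$-brane in $D$ dimensions gives $\alpha=(D-2d-3)/(D+2d+1)$, which covers every rational $0\le\alpha<1$. For a 3-brane, this value is forced among diagonal Einstein metrics that depend on one coordinate. For $D=9$ the bulk is the smooth AdS soliton, and the brane behaves as dust plus a cosmological constant. We prove that every smooth irrotational solution of the self-gravitating gas on a compact slab is a limit of exact brane solutions, with an error quadratic in the bulk curvature radius. No symmetry or small amplitude is assumed, and the case of zero sound speed is included.

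## I. Introduction

The expansion of the Universe is accelerating [1], and the standard ΛCDM account of the data requires two unidentified components. It is natural to ask whether a single one would do. The best known candidate is the generalized Chaplygin gas,

$$p=-\frac{A}{\rho^\alpha},\qquad \rho=\left(A+Ba^{-3(1+\alpha)}\right)^{\frac1{1+\alpha}},\tag{1}$$

which behaves as dust at small scale factor $a$ and as vacuum energy at large $a$. The case $\alpha=1$ was studied in Refs. [2,3], and the range $0<\alpha\le1$ was developed by Bento, Bertolami and Sen [4].

Much of the appeal of $\alpha=1$ is that it describes a Nambu–Goto brane in flat spacetime [5]. For $\alpha<1$, Ref. [4] obtained the Lagrangian

$$L=-A^{\frac1{1+\alpha}}\left(1-X^{\frac{1+\alpha}{2\alpha}}\right)^{\frac{\alpha}{1+\alpha}},\qquad X=-g^{\mu\nu}\partial_\mu\theta\,\partial_\nu\theta,\tag{2}$$

and read it as a brane action with corrections in powers of $1-\alpha$. The origin of these corrections was left open. Moreover, in linear theory the matter power spectrum requires $|\alpha|\lesssim10^{-5}$ [6], far from the point of expansion. Unified models with zero sound speed exist [7,8], but their actions are designed for the purpose.

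Several works come close to the question of a brane origin. Ref. [9] models an extrinsic curvature term as a generalized Chaplygin gas, and Ref. [10] obtains the $\alpha=1$ gas plus a constant from a Dirac–Born–Infeld action. Probe branes with angular momentum appear in Ref. [11]. Mukohyama [12] showed that a brane oscillating at the bottom of a throat acts, on average, as dust plus a constant.

The idea of obtaining a fluid by eliminating a heavy radial field is also known [3,13]. Its closest form is due to Mukohyama and Namba [14], who complete $P(X)$ theories by two-field models, some of Born–Infeld type. They reconstruct a potential from the desired $P(X)$, and check the gravitating reduction for homogeneous backgrounds and their linear perturbations. They find that their expansion breaks down as the sound speed vanishes.

In this work, we obtain Eq. (2) from the pure Nambu–Goto action, with no potential and with a bulk that solves the vacuum Einstein equations. The exponent $\alpha$ is then fixed by the dimensions, and the case $\alpha=0$ arises from a smooth geometry. We also prove that the reduction is valid in the nonlinear, inhomogeneous theory, even at zero sound speed.

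## II. The Model

We begin with the Kasner–AdS metrics [15] in $D=\nu+1$ dimensions,

$$ds^2=\epsilon^2dz^2+(\cosh z)^{4/\nu}\sum_{i=0}^{\nu-1}\eta_{ii}(\tanh z)^{2k_i}(dx^i)^2,\qquad \sum k_i=\sum k_i^2=1,\tag{3}$$

where $\eta={\rm diag}(-1,1,\dots,1)$ and $z>0$. They satisfy $R_{AB}=-(\nu/\ell^2)G_{AB}$, with $\epsilon=2\ell/\nu$.

Let a $d$-brane, $d\ge3$, fill $x^0,\dots,x^3$ and wrap $d-3$ circles. Assume $D\ge2d+3$ and put

$$\gamma=\frac{2(d+1)}{\nu}\in(0,1],\qquad \alpha=\frac{1-\gamma}{1+\gamma}=\frac{D-2d-3}{D+2d+1}.\tag{4}$$

We give one transverse coordinate, $\theta$, the exponent $k_\theta=\gamma$. Two more receive

$$k_\pm=\tfrac12\left[1-\gamma\pm\sqrt{(1-\gamma)(1+3\gamma)}\right],$$

and all other exponents vanish. Since $k_++k_-=1-\gamma$ and $k_+^2+k_-^2=1-\gamma^2$, the conditions in Eq. (3) hold. By choosing $d$ and $D$, every rational $\alpha\in[0,1)$ is obtained.

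The brane moves in $z$ and $\theta$. Holding its other coordinates constant is consistent, since their derivatives enter the action quadratically. As usual for a probe brane, we include gravity by replacing $\eta_{\mu\nu}$ with a four-dimensional metric $g_{\mu\nu}$ that has the Einstein–Hilbert action. The Nambu–Goto Lagrangian density is

$$\mathcal L=-\tau\sqrt{-\det\left(g_{\mu\nu}+f\,\partial_\mu\theta\partial_\nu\theta+\epsilon^2h\,\partial_\mu z\partial_\nu z\right)},\tag{5}$$

$$\tau=\cosh^\gamma z,\qquad f=\tanh^{2\gamma}z,\qquad h=\cosh^{-4/\nu}z.\tag{6}$$

We set the four-dimensional tension and $8\pi G$ equal to one. Then $\epsilon$ measures the bulk curvature radius in units of the late-time Hubble radius, and the low-energy limit is $\epsilon\to0$.

**Theorem 1.** *(i) At $\epsilon=0$, Eqs. (5)–(6) describe the irrotational gas (1), with $A=1$ and $\alpha$ given by Eq. (4).*

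*(ii) Conversely, let a 3-brane move along one direction $\theta$ in an Einstein space*

$$ds^2=dy^2+\sum\eta_{ii}a_i(y)^2(dx^i)^2,\qquad a_0=\dots=a_3,$$

*with a cosmological constant of any sign. Suppose that, with the gradient of $y$ dropped from the action, it obeys $p=-A/\rho^\alpha$ on an interval of densities, where $0\le\alpha<1$. Then $D\ge9$ and*

$$\alpha=\frac{D-9}{D+7}.$$

*Up to changes of scale, the bulk is (3) with $k_0=\dots=k_3=0$ and $k_\theta=8/\nu$.*

*Proof.* For any $\tau$ and $f$, the stress tensor at $\epsilon=0$ is that of a perfect fluid with velocity along $\partial_\mu\theta$ and

$$p=-\tau\sqrt{1-fX},\qquad \rho=\frac{\tau}{\sqrt{1-fX}}.\tag{7}$$

The radial equation says that $p^2=\tau^2(1-fX)$ is stationary at fixed $X$.

(i) Here $p^2=\cosh^{2\gamma}z-X\sinh^{2\gamma}z$. Stationarity gives

$$X=\tanh^{2-2\gamma}z,\qquad \rho=\cosh^{1+\gamma}z,\qquad p=-\cosh^{\gamma-1}z,\tag{8}$$

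so $p=-\rho^{-\alpha}$. For $\gamma<1$, eliminating $z$ gives $L=p=-(1-X^{1/(1-\gamma)})^{(1-\gamma)/2}$, which is Eq. (2). For $\gamma=1$,

$$L=-\sqrt{1+(1-X)\sinh^2z}.\tag{9}$$

Now $z$ enforces $X=1$, like the multiplier of Ref. [7]. The fluid is dust of density $\sinh^2z$ plus unit vacuum energy.

(ii) Here $\tau=a_0^4$ and $f=a_\theta^2/a_0^2$. Define $\gamma=(1-\alpha)/(1+\alpha)$. By Eq. (7), $\tau^2=-\rho p$ and $v\equiv fX=1+p/\rho$. Stationarity gives $2p\,dp=-\tau^2f\,dX$, that is, $d\ln X=2\,dp/(\rho+p)$. For the gas (1) this implies $X\propto v^{1-\gamma}$. Hence $f\propto v^\gamma$ and $\tau^2\propto(1-v)^{-\gamma}$, so

$$c_1\tau^{-2/\gamma}+c_2f^{1/\gamma}=1,\tag{10}$$

with $c_1,c_2>0$ and neither term constant.

Write the bulk equations as $R_{AB}=-\nu\sigma G_{AB}$ and put $\mathcal V=\prod a_i$. They read

$$\frac{a_i'}{a_i}=\frac{\mathcal V'}{\nu\mathcal V}+\frac{b_i}{\mathcal V},\qquad \mathcal V''=\nu^2\sigma\mathcal V,\qquad \mathcal V'^2-\nu^2\sigma\mathcal V^2=\frac{\nu}{\nu-1}\sum b_i^2,$$

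with constants obeying $\sum b_i=0$. The $b_i$ cannot all vanish, since $f$ is not constant. For $\sigma>0$ the solution is therefore (3). For $\sigma<0$ it is (3) with trigonometric functions in place of hyperbolic ones. For $\sigma=0$ it is $a_i\propto y^{k_i}$.

By analyticity, Eq. (10) holds on the whole range of the radial coordinate, so $f$ is bounded. If $\sigma\le0$, then $f$ is a nonconstant power of $y$ or of $\tan z$, which is unbounded. Thus $\sigma>0$. With $x=\tanh^2z$ and new positive constants, Eq. (10) becomes

$$c_1x^{-4k_0/\gamma}(1-x)^{8/(\nu\gamma)}=1-c_2x^m,\qquad m=\frac{k_\theta-k_0}{\gamma}>0.$$

The limit $x\to0$ gives $k_0=0$ and $c_1=1$. At $x=1$ both sides must have a simple zero, so $c_2=1$ and $\gamma=8/\nu$. Then $m=1$. Finally, $\gamma\le1$ requires $\nu\ge8$. ∎

For $d=3$ and $D=9$ we have $k_\theta=1$ and $k_\pm=0$. With $\theta$ of period $2\pi\epsilon$, this is the smooth AdS soliton of Horowitz and Myers [16]. The vacuum energy is the tension of the brane at the tip, and the dust is its angular momentum.

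The functions $\tau=\cosh z$ and $f=\tanh^2z$ also describe a D3-brane in the cigar background of string theory [17], where $\tau$ comes from the dilaton and $h=1$. The results below hold for any real $\gamma\in(0,1]$ and any smooth $h>0$, so they cover this case too.

To study $\epsilon>0$, we pass to Hamiltonian form. Let $N$, $\beta^i$ and $q_{ij}$ be the lapse, shift and spatial metric. Denote the momenta of $\theta$ and $z$ by $\pi$ and $\epsilon\Pi$, and put

$$W=d\theta,\qquad V=\epsilon\,dz,\qquad J=\pi W+\Pi V,\qquad n=\pi/\sqrt q,$$

where $d$ is the spatial differential. The Hamiltonian density is $\mathcal H=N\sqrt q\,\rho_\perp+\beta\cdot J$, with

$$\rho_\perp^2=\tau^2\det\left(\delta^i_j+fW^iW_j+hV^iV_j\right)+\frac{\pi^2/f+\Pi^2/h+|J|^2}{\det q}.\tag{11}$$

It does not contain $\epsilon$. With subscripts denoting partial derivatives, Hamilton's equations are $\dot\theta=\mathcal H_\pi$ and

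$$\dot\pi={\rm div}\,\mathcal H_W,\quad \dot W=d\mathcal H_\pi,\quad \dot\Pi={\rm div}\,\mathcal H_V-\frac{\mathcal H_z}{\epsilon},\quad \dot V=d\mathcal H_\Pi,\quad \dot z=\frac{\mathcal H_\Pi}{\epsilon}.\tag{12}$$

We abbreviate them as $\dot U=\mathcal D\mathcal H_U$, where $U=(\pi,z,\Xi)$ and $\Xi=(W,\Pi,V)$. The operator $\mathcal D$ is skew-adjoint and has constant coefficients.

At $\Xi=0$ we have $\rho_\perp^2=\tau^2+n^2/f$, and

$$\partial_z\rho_\perp^2=2\gamma\cosh^{2\gamma-1}z\,\sinh z\left(1-\frac{n^2}{\sinh^{2+2\gamma}z}\right).$$

For $n>0$ there is thus a unique, nondegenerate minimum $z=Z(n)$, with value $\rho_G(n)$:

$$\sinh^2Z=n^{1+\alpha},\qquad \rho_G(n)=\left(1+n^{1+\alpha}\right)^{\frac1{1+\alpha}}.\tag{13}$$

In a homogeneous universe $n\propto a^{-3}$. The evolution law (1) is therefore the least energy that the brane can have for its conserved momentum.

On flat spacetime this minimum is an exact solution, and we can find its normal modes. Write $w=p/\rho=-\cosh^{-2}z$, and let $\rho_{nn},\rho_{nz},\rho_{zz}$ be the second derivatives of $\rho_\perp$. Then $f\rho\,\rho_{nn}=-w$ and $\rho_G''=\rho_{nn}-\rho_{nz}^2/\rho_{zz}=\alpha\rho_{nn}$. Linearizing Eq. (12) gives

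$$\delta\ddot n=f\rho\,\nabla^2(\rho_{nn}\delta n+\rho_{nz}\delta z),\qquad \delta\ddot z=-w\nabla^2\delta z-\frac{\rho_{zz}\delta z+\rho_{nz}\delta n}{\epsilon^2h\rho}.$$

For wave vector $\mathbf k$, put $\omega_0^2=-w\mathbf k^2$. The dispersion relation is

$$(\omega^2-\omega_0^2)(\omega^2-\omega_0^2-\Omega^2)=(1-\alpha)\,\omega_0^2\Omega^2,\qquad \Omega^2=\frac{2\gamma(1+\gamma)}{\epsilon^2h\cosh^2z}.\tag{14}$$

Its roots in $\omega^2$ are real, with sum $2\omega_0^2+\Omega^2$ and product $\omega_0^4+\alpha\omega_0^2\Omega^2$. Both are positive, so no wavelength is unstable. One branch has the gap $\Omega$, and the other is

$$\omega^2=\alpha\omega_0^2+(1-\alpha)^2\frac{\omega_0^4}{\Omega^2}+O(\omega_0^6/\Omega^4).\tag{15}$$

We now turn to nonlinear inhomogeneities. The limit is singular, because Eq. (12) contains $1/\epsilon$. For $\alpha=0$ it is also degenerate, because the energy does not control the density perturbation.

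**Theorem 2.** *Let $0\le\alpha<1$. Consider a smooth irrotational solution of the Einstein equations with the gas (1), $A=1$, having metric $\bar g$, stress tensor $\bar T$ and density $\bar\rho>1$. Let it be defined on a slab $[0,t_1]\times\mathbb T^3$ on which its velocity potential, normalized by Eq. (8), is $\bar\theta=t$.*

*For every $r$ there is a constant $C$ such that, for all sufficiently small $\epsilon$, the Einstein equations coupled to the brane (5) have a smooth solution on the whole slab with*

$$\|g-\bar g\|_{C^r}+\|\theta-\bar\theta\|_{C^r}+\|T-\bar T\|_{C^r}\le C\epsilon^2.\tag{16}$$

*The same holds for all constraint-satisfying data within Sobolev distance $\epsilon^M$ of the data of this solution. Here $M$ and the Sobolev index depend only on $r$.*

*Proof.* We follow the usual strategy for singular limits [18], first building an approximate solution and then bounding the remainder.

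*Step 1: the reduced system.* Use comoving coordinates, so that the background has $\beta=0$, $\Xi=0$ and $z=Z(n)$. In the gauge $g^{\lambda\sigma}(\Gamma^\mu_{\lambda\sigma}-\bar\Gamma^\mu_{\lambda\sigma})=0$, the Einstein equations become

$$g^{\lambda\sigma}\partial_\lambda\partial_\sigma g_{\mu\nu}=\mathcal S_{\mu\nu}(t,x,g,\partial g,U),\tag{17}$$

where $\mathcal S$ does not contain $\epsilon$. Near the background, Eqs. (11) and (13) and Taylor's theorem give

$$\mathcal H=N\sqrt q\,\rho_G(n)+\beta\cdot J+K,\qquad K=\tfrac12\kappa\,(z-Z(n))^2+\tfrac12\mathsf B(\Xi,\Xi).\tag{18}$$

Here $\kappa>0$ and the positive definite matrix $\mathsf B$ are smooth functions of $Y=(g,U)$.

Since $\rho_G''\ge0$ and $Z'>0$, the form $\mathcal H_{UU}(\delta U,\delta U)+\delta z^2$ is positive definite near the background. It symmetrizes Eq. (12), because the equation for $z$ has no spatial derivatives. Hence Eqs. (12) and (17) are locally well posed for each $\epsilon$. They propagate $W=d\theta$ and $V=\epsilon\,dz$. They also propagate the gauge condition if it and the constraints hold initially [19].

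At $t=0$ we take $\theta=0$, $N=\bar N$ and $\beta=0$, and fix $\dot N$ and $\dot\beta$ by the gauge condition.

We shall twice use the identity

$$\int c\,({\rm div}\,\xi)\,\dot\psi=-\frac{d}{dt}\int\xi\cdot\nabla(c\psi)+\int\left[\dot\xi\cdot\nabla(c\psi)+\xi\cdot\nabla(\dot c\psi)\right].\tag{19}$$

It shows that, in a wave equation for $\psi$ with source $c\,{\rm div}\,\xi$, the $H^s$ norms of $\xi$ and $\dot\xi$ control the $H^{s+1}$ norm of $\psi$. A similar gain of one derivative is used for self-gravitating dust in Ref. [20].

*Step 2: formal solution.* Both $\mathcal H$ and the stress tensor are even under $(\Pi,V)\to-(\Pi,V)$. We therefore expand $g,\theta,\pi,z$ and $\Pi/\epsilon$ in powers $\epsilon^{2j}$ about the background. At order $j$:

- The equation $\mathcal H_z=\epsilon({\rm div}\,\mathcal H_V-\dot\Pi)$ gives the coefficient of $z-Z(n)$ in terms of lower orders.
- The coefficients $(g_j,\theta_j,\pi_j)$ obey the linearized equations of the gas, with known sources.
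- The equation $\dot z=\mathcal H_\Pi/\epsilon$ then gives $\Pi_j$ algebraically.

With $\mu=N\rho_G''/\sqrt q$, the linear system in the second item consists of the linearization of Eq. (17) and

$$\dot\theta_j=\mu\pi_j+O(g_j)+{\rm known},\qquad \dot\pi_j={\rm div}\left(\mathsf B_{WW}\,d\theta_j+\bar\pi\beta_j\right)+{\rm known}.$$

For $\alpha>0$ we have $\mu>0$, and the system is symmetric hyperbolic. For $\alpha=0$ we have $\mu=0$. In that case write $\pi_j={\rm div}\,\xi+{\rm known}$, with $\dot\xi=\mathsf B_{WW}d\theta_j+\bar\pi\beta_j$. By Eq. (19), Picard iteration converges for $(g_j,\dot g_j,d\theta_j)\in H^{s+1}\times H^s\times H^s$, for every $s$. In both cases the coefficients exist and are smooth on the whole slab.

*Step 3: constraints.* The Hamiltonian constraint can always be solved for $\pi$, since $\partial_\pi\rho_\perp>0$. The momentum constraint is $\mathcal C(q,P)+J=0$. Here $P^{ij}$ is the gravitational momentum, $\int\zeta\cdot\mathcal C=\int P^{ij}\mathcal L_\zeta q_{ij}$, and initially $J=\epsilon\Pi\,dz$.

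The adjoint of the linearization $\mathcal C'$ at the background is $\zeta\mapsto(-\mathcal L_\zeta\bar P,\mathcal L_\zeta\bar q)$ (compare Ref. [21]). Its symbol is injective. Its kernel is the Lie algebra $\mathfrak g$ of the compact group $\mathcal G$ that preserves $(\bar q,\bar P)$. Hence $\mathcal C'\mathcal C'^*$ is elliptic, and is an isomorphism from the orthogonal complement of $\mathfrak g$ onto the annihilator of $\mathfrak g$.

By uniqueness for the Cauchy problem, $\mathcal G$ preserves the whole background. Our construction is covariant, so we may work with $\mathcal G$-invariant fields throughout. For such fields and $\zeta\in\mathfrak g$,

$$\int\zeta\cdot(\mathcal C+J)=\int\left(P^{ij}\mathcal L_\zeta q_{ij}+\epsilon\Pi\,\mathcal L_\zeta z\right)=0.$$

So there is no obstruction at any order. At order $j$, the term $J$ involves only lower orders, and we can solve for the initial $(q_j,P_j)$ and then for $\pi_j$.

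Truncate the series to a field $Y_*$ that satisfies the evolution equations and the constraints up to $O(\epsilon^M)$, with all derivatives. Keep its initial $z$ and $\Pi$, and add $\mathcal C'^*\zeta$ to $(q,P)$. The implicit function theorem on invariant fields solves the momentum constraint exactly, with $\zeta=O(\epsilon^M)$ in any fixed Sobolev norm. Elliptic regularity makes $\zeta$ smooth. Solving for $\pi$ then gives exact data within $O(\epsilon^M)$ of those of $Y_*$.

*Step 4: high derivatives of the remainder.* Let $Y$ be the exact solution, put $\delta Y=Y-Y_*$, and define

$$\|\delta Y\|_s=\|\delta g\|_{H^{s+1}}+\|\delta\dot g\|_{H^s}+\|\delta U\|_{H^s}.$$

Fix $s\ge r+5$, and work on a time interval where $\|\delta Y\|_s\le\epsilon$. There $\dot Y$ is bounded uniformly in $\epsilon$.

For $|I|\le s$, the derivative $\psi=\partial^I\delta U$ satisfies

$$\dot\psi=\mathcal D\left(\mathcal H_{UU}(Y)\psi+R\right)+O(\epsilon^M).$$

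The Sobolev product estimates give $\|R\|_{H^1}\le C\|\delta Y\|_s$ and $\|R\|_{L^2}\le C\|\delta Y\|_{s-1}$.

Let $E$ be the sum over $I$ of $\int[\mathcal H_{UU}(\psi,\psi)+(\partial^I\delta z)^2]$, plus the standard wave energy of $\delta g$ at the same order. Then $E$ is uniformly equivalent to $\|\delta Y\|_s^2$. In $\dot E$, the term $\int\mathcal H_{UU}\psi\cdot\mathcal D\mathcal H_{UU}\psi$ vanishes by skew-adjointness. Since $\delta V=\epsilon\,d\delta z$, we also have $\|\delta z\|_{H^s}\le C\epsilon^{-1}\|\delta Y\|_{s-1}$. Therefore

$$\dot E\le C\|\delta Y\|_s\left(\|\delta Y\|_s+\epsilon^{-2}\|\delta Y\|_{s-1}+\epsilon^{M-1}\right).$$

Interpolation gives $\epsilon^{-2}\|\delta Y\|_{s-1}\le\|\delta Y\|_s+C\epsilon^{-2s}\|\delta Y\|_0$. By Gronwall's inequality,

$$\sup\|\delta Y\|_s\le C\left(\epsilon^{M-1}+\epsilon^{-2s}\sup\|\delta Y\|_0\right).\tag{20}$$

*Step 5: the lowest norm.* The remainder obeys the equations linearized at $Y_*$, with a source $\Sigma$ such that

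$$\|\Sigma\|_{L^2}\le C\left(\epsilon^M+\epsilon^{-1}\|\delta Y\|_s^2\right).$$

In this step, $\delta$ applied to a function of $Y$ means its linearization. Put $F=\delta(z-Z(n))$, and define $\xi$ by $\dot\xi=\delta\mathcal H_W$ and $\xi(0)=0$. Set

$$\mathcal N^2=\int\left(F^2+|\delta\Xi|^2+\alpha\,\delta\pi^2+\epsilon^2\delta z^2+|\delta g|^2+|\partial\delta g|^2+|\xi|^2\right).$$

Call a quantity *controlled* if its $L^2$ norm is $O(\mathcal N)$. Since $Z'>0$,

$$\delta\pi=\sqrt q\,(\delta z-F)/Z'+O(\delta g).\tag{21}$$

Hence $\epsilon\,\delta Y$ is controlled, and $\epsilon\|\delta Y\|_0\le C\mathcal N$.

We first omit $\Sigma$. At $Y_*$, the quantities $z-Z(n)$, $W$ and $\beta$ are $O(\epsilon^2)$, while $\Pi$ and $V$ are $O(\epsilon)$. The quadratic form

$$Q=\tfrac12\left[K''(\delta Y,\delta Y)+\mu\,\delta\pi^2+\beta\cdot J''(\delta U,\delta U)\right]$$

therefore has the structure

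$$Q=\tfrac12\left[\kappa F^2+\mathsf B(\delta\Xi,\delta\Xi)+\mu\,\delta\pi^2\right]+\epsilon\,Q_1(\delta\Xi,\delta Y)+\epsilon^2Q_2(\delta Y,\delta Y).\tag{22}$$

All coefficients here are uniformly bounded, together with their derivatives. In particular, $\partial Q/\partial\delta Y$ is controlled.

By Eq. (18), $\delta\mathcal H_U=\partial Q/\partial\delta U+S$, where $S$ is linear in $\delta g$. Its $z$ component vanishes, and its $\Pi$ component is $\delta\beta\cdot V=O(\epsilon\,\delta g)$. Thus $\mathcal DS$ is controlled, despite the factors $1/\epsilon$.

By skew-adjointness, the only uncontrolled term in $\frac d{dt}\int Q$ comes from differentiating the coefficient of $\delta\pi$ inside $F$. It is a multiple of $F\delta\pi$. Using Eq. (21), we get

$$\frac d{dt}\int Q=\int b\,\kappa F\,\delta z+O(\mathcal N^2),$$

with $b$ uniformly smooth. The linearized equation for $\Pi$, with Eq. (22), gives

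$$\kappa F=-\epsilon\,\delta\dot\Pi+\epsilon\,{\rm div}\,\delta\mathcal H_V+\epsilon\times({\rm controlled}).$$

The quantities $\delta\mathcal H_V$, $\epsilon\,\delta\dot z=\delta\mathcal H_\Pi$ and $\epsilon\,d\delta z=\delta V$ are all controlled. Integrating by parts in time and space yields

$$\frac d{dt}\int\left(Q+\epsilon b\,\delta z\,\delta\Pi\right)=O(\mathcal N^2).\tag{23}$$

Next let $E_g$ be the lowest-order wave energy of $\delta g$. Eliminating $\delta z$ by Eq. (21), we have $\dot E_g=\int\delta\pi\,c\cdot\delta\dot g+O(\mathcal N^2)$, with $c$ uniformly smooth. Now $\delta\pi={\rm div}\,\xi+\delta\pi(0)$, and $\dot\xi$ is controlled, so Eq. (19) applies. Define

$$\mathcal E=E_g+\int\left[Q+\epsilon b\,\delta z\,\delta\Pi+\xi\cdot\nabla(c\cdot\delta g)+C_0\left(\epsilon^2\delta z^2+|\delta g|^2+|\xi|^2\right)\right].$$

For a large constant $C_0$ and small $\epsilon$, Eq. (22) and the Cauchy inequality show that $\mathcal E$ is uniformly equivalent to $\mathcal N^2$. The $C_0$ terms have time derivative $O(\mathcal N^2)$.

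Restoring $\Sigma$ adds at most $C\epsilon^{-1}\mathcal N\|\Sigma\|_{L^2}$ to $\dot{\mathcal E}$, and adds the time integral of a component of $\Sigma$ to $\delta\pi-{\rm div}\,\xi$. Thus

$$\dot{\mathcal E}\le C\mathcal N\left(\mathcal N+\epsilon^M+\epsilon^{-1}\sup\|\Sigma\|_{L^2}\right).$$

By Gronwall's inequality,

$$\sup\|\delta Y\|_0\le C\epsilon^{-3}\left(\epsilon^M+\sup\|\delta Y\|_s^2\right).\tag{24}$$

*Step 6: conclusion.* Equations (20) and (24) give

$$\sup\|\delta Y\|_s\le C\epsilon^{-2s-3}\left(\epsilon^M+\sup\|\delta Y\|_s^2\right).$$

Take $M=4s+2r+8$. For small $\epsilon$, the bound $\|\delta Y\|_s\le\epsilon^{M/2}$ then improves itself. By continuity it holds, and the solution exists, up to $t_1$.

Each time derivative costs at most a factor $\epsilon^{-1}$, so the remainder is $O(\epsilon^2)$ in $C^r$. By Step 2, the metric, potential and stress tensor of $Y_*$ differ from the background ones by $O(\epsilon^2)$. This proves Eq. (16). Steps 4–6 used only $\|\delta Y(0)\|_s=O(\epsilon^M)$, which gives the last assertion. ∎

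For a flat Friedmann universe the approximation extends to the entire future. On a cubic torus, $\mathcal G$-invariance makes the brane solution homogeneous and isotropic, and its data do not depend on $t_1$. Its pressure is $-\tau^2/\rho\ge-\rho$, so $\rho$ is nonincreasing. By Eq. (11), this keeps $z$ and $\Pi$ in a compact set for bounded $a$, and the solution is global.

For $a\ge a_1$ we have $1\le\rho_G\le\rho(a)\le\rho(a_1)$. Applying Theorem 2 up to $a_1$, and then taking $a_1$ large, shows that $\rho-\rho_G\to0$ uniformly for all future times as $\epsilon\to0$.

## III. Discussion and Conclusions

We have found an ordinary brane behind the generalized Chaplygin gas. The Lagrangian (2), to all orders in $1-\alpha$, results from the radial response of a Nambu–Goto brane in a vacuum bulk. For a 3-brane, $D=9,10,11$ give $\alpha=0,\,1/17,\,1/9$. Theorem 2 shows that the identification survives self-gravity and inhomogeneities of any amplitude, as long as the fluid solution stays smooth.

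Among the 3-branes, the bound of Ref. [6] leaves only $D=9$. This is also the only case with a regular bulk, since for $\alpha>0$ there is a Kasner singularity at $z=0$. A single brane on the AdS soliton thus reproduces ΛCDM with irrotational dark matter, including nonlinear growth before shell crossing.

Its leading deviation from dust follows from Eq. (15):

$$\omega=\frac{\mathbf k^2}{2m},\qquad m=\frac4\ell\left(\frac{\rho}{\rho_\Lambda}\right)^{5/8},$$

where $\rho_\Lambda$ is the vacuum energy. This is the dispersion law of wave dark matter, with a mass that was larger in the past. For any $\ell$ below a kilometre, $m$ exceeds $10^{-10}$ eV, far above the $10^{-22}$ eV at which galactic structure is affected [22]. At $\alpha=0$ the $\mathbf k^4$ term dominates the absent sound term, in line with Ref. [14]. Theorem 2 shows that its effect on a smooth solution is nevertheless only $O(\epsilon^2)$.

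The limits of the construction should be stated. The brane is a probe, and four-dimensional gravity is added to it as an effective description. We have not derived either from a stabilized compactification, and the small value of the tension is an input. Theorem 2 concerns data with the heavy mode almost unexcited, and it does not reach the initial singularity or continue through caustics. The brane equations contain a dispersive scale that the fluid lacks, and their behaviour at shell crossing is a natural next question.
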